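\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\epsilon}
\newcommand{\pa}{\partial}

\title{\bf Naked Singularities That Change with Time\\[2mm]
\large --- Wave-regularity without symmetry and without an energy estimate ---}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask when a scalar wave of finite energy propagates uniquely past a timelike
singularity whose power-law exponents vary in time and space. The energy norms
at different times are then inequivalent, and we exhibit an exact vacuum
spacetime on which finite energy is not preserved. We prove that the
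one-particle norm, which is half a derivative weaker than the energy, is
nevertheless propagated without loss. This holds even when the deformation
tensor of the time flow diverges like a small power of the distance. For the
logarithmic divergence caused by varying exponents, smooth data always have a
global finite-energy solution, and the condition $k\ge1$ found by Ishibashi and
Hosoya for static spherical metrics becomes a pointwise necessary and sufficient
condition for its uniqueness. No symmetry is assumed, and all non-flat Kasner
exponents are allowed.
\end{abstract}

\noindent PACS numbers: 04.20.Dw, 04.20.Ex, 04.62.+v

\section{Introduction}

Geodesic incompleteness says that the history of a particle ends. It does not
say whether the history of a field is determined. For static spacetimes this
second question was taken up by Wald~\cite{Wald} and by Horowitz and
Marolf~\cite{HM}, and the possible dynamics were later classified by Ishibashi
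and Wald~\cite{IW}. Ishibashi and Hosoya~\cite{IH} proposed to admit only waves
of finite energy, and called a singularity \emph{wave-regular} if their
propagation is then unique. For
\begin{equation}\label{sph}
 ds^2=-V^2dt^2+V^{-2}dr^2+R^2d\Omega_n,\qquad R\sim r^p,\quad V^2R^n\sim r^k,
 \quad np>k-1,
\end{equation}
they found wave-regularity for $k\ge1$ and a one-parameter ambiguity, or
``hair'', for $k<1$. They also treated conformally static metrics, and left open
the spacetimes with no timelike conformal Killing vector.

The energy methods developed for such spacetimes, by Clarke~\cite{Clarke},
Vickers and Wilson~\cite{VW}, and Sanchez Sanchez and Vickers~\cite{SV}, rest on
a time flow with bounded deformation tensor. The evolution-equation approach of
Derezi\'nski and Siemssen~\cite{DS} likewise needs equivalent energy norms at
different times. Hintz~\cite{Hintz} has given a microlocal theory which goes
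beyond energy methods, for metrics that are conical along a timelike curve.
These results do not cover a singularity whose exponents change. Yet such
singularities do occur: Klinger~\cite{Klinger} constructed vacuum solutions
without symmetries in which the Kasner exponents of a timelike singularity are
functions on it.

The difficulty is already visible in the equation
\[
 \pa_t^2u=r^{-1}\pa_r(r\,\pa_ru)-n^2r^{2\alpha(t)}u,\qquad \alpha>0,
\]
for a mode of large angular momentum $n$. The mode is trapped near $r=0$, with
frequency $\omega\sim n^{1/(1+\alpha(t))}$. Heuristically, $E/\omega$ is an
adiabatic invariant, so the energy $E$ changes by a power of $n$ when $\alpha$
changes. One should therefore expect no bound on the energy, but a bound on the
number of quanta. We shall prove both statements. The second gives uniqueness of
finite-energy waves in a large class of dynamical spacetimes, and a well-posed
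evolution on the one-particle space of quantum field theory.

Several ingredients have earlier relatives. Loss of derivatives caused by a
logarithm is familiar for log-Lipschitz coefficients~\cite{CDS,CL}. For Zygmund
coefficients on $\mathbb R^n$, a corrected energy gives a loss-free estimate in
$H^{1/2}\times H^{-1/2}$~\cite{Tarama,CDFM}, and the same level of regularity is
singled out in~\cite{DS}. In those works the energy space is fixed, whereas here
it moves. Our elliptic lemma is a weighted analogue of Meyers' higher
integrability~\cite{Meyers}. The use of resolvents to correct an almost
conserved quantity comes from adiabatic theory~\cite{Nenciu}, and the cutoff
argument for $k\ge1$ is the usual one for sets of zero capacity~\cite{GM}.

Section~\ref{sec:spaces} describes the spacetimes and function spaces and states
the results. Section~\ref{sec:near} collects three estimates near the
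singularity. Uniqueness is proved in Sec.~\ref{sec:unique}, and existence and
hair are treated in Sec.~\ref{sec:exist}. Section~\ref{sec:examples} probes
particular spacetimes, and Sec.~\ref{sec:summary} contains a summary and
discussion. The adiabatic invariant is constructed in the Appendix.

\section{The spacetimes and the spaces of initial data}\label{sec:spaces}

\subsection{Singularities with varying exponents}

Let $\overline\Sigma$ be a compact connected manifold with boundary $S$ and
interior $\Sigma$, and let $I$ be a compact time interval. The metric $g$ is
smooth on $M=I\times\Sigma$, and $I\times S$ is the singularity. Space is closed
off far from $S$ in order to leave aside questions about infinity. On a collar
of $S$ we use coordinates $(r,y)\in(0,1]\times S$. Outside the collar we put
$r=1$. We write $\ell=1+|\log r|$.

Fix a smooth volume element $dx$ on $\overline\Sigma$, equal to $dr\,dy$ on the
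collar. The wave equation is
\begin{equation}\label{wave}
 \pa_\mu(G^{\mu\nu}\pa_\nu\phi)=0,\qquad G^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu},
\end{equation}
where densities and divergences refer to $dt\,dx$. Fields are real. Write
\[
 G(\xi,\xi)=-a\xi_0^2+2\xi_0b^i\xi_i+c^{ij}\xi_i\xi_j,\qquad
 |\xi|^2=a\xi_0^2+c^{ij}\xi_i\xi_j .
\]
Vectors are measured in the dual norm. We denote the spacetime gradient by $d$
and the spatial gradient by $D$. The symbol $\asymp$ means equality up to
bounded positive factors. We always assume the following.

\begin{itemize}
\item[(A)] Both $dt$ and $\pa_t$ are uniformly timelike. That is, $a>0$, $c>0$
and $(b^i\xi_i)^2\le Ca\,c^{ij}\xi_i\xi_j$.

\item[(B)] On the collar, $a\asymp r^{m_0}$ and $P\le c\le\Theta^2P$ for a
constant $\Theta\ge1$, where
\[
 P(\xi,\xi)=c_*r^{k}\xi_r^2+\sum_{A=1}^Nr^{m_A}(X_A^i\xi_i)^2 .
\]
Here $c_*>0$, $k$, $m_0,\dots,m_N$ are continuous functions of $(t,y)$. The
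$X_A(t,y)$ are continuous vector fields spanning the tangent spaces of $S$.
Moreover
\begin{equation}\label{kappa}
 \kappa:=\min_{I\times S}\,\min\{m_0+1,\dots,m_N+1,\;m_0-k+2\}>0 .
\end{equation}
\end{itemize}
The inequalities $m_A>-1$ make the tangential coefficients integrable. The
inequality $m_0>k-2$ puts the singularity at finite optical distance. We set
\[
 \sigma_0=\frac{\kappa}{4\Theta-2}\le\frac\kappa2 .
\]
The time dependence will satisfy one of two conditions:
\begin{align*}
 (\mathrm C_\gamma)\qquad&|\pa_t^jG(\xi,\xi')|\le Cr^{-j\gamma}|\xi||\xi'|,
   &&j=1,2;\\
 (\mathrm C_{\log})\qquad&|\pa_t^jG(\xi,\xi')|\le C_j\ell^{\,j}|\xi||\xi'|,
   &&j=1,2,\dots
\end{align*}
The second is what smoothly varying exponents produce. It implies the first for
every $\gamma>0$.

The energy associated with $\pa_t$ is $E(t)=\frac12\int_\Sigma|d\phi|^2dx$. A
\emph{finite-energy solution} is a distributional solution
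$\phi\in C(I;H^1_{\rm loc})\cap C^1(I;L^2_{\rm loc})$ of \eqref{wave} with
$\sup_IE<\infty$. No condition is imposed at $S$. We call $M$
\emph{wave-regular} if all Cauchy data in $C_0^\infty(\Sigma)$, given at any
time, have exactly one finite-energy solution on $I$. This is the property
sought in~\cite{IH}, stated without reference to a time-independent operator.

\subsection{The energy norm and the one-particle norm}

For $0\le\eps<1/4$ let $\Sigma_\eps=\{r>\eps\}$. Unless a domain is indicated,
integrals are taken over $\Sigma_\eps$ at a fixed time, and $\|\cdot\|$ applied
to a field is the $L^2$ norm of its pointwise norm. \emph{Constants $C$ never
depend on $t$ or $\eps$.} Put $\|u\|_0^2=\int_{r\ge1/2}u^2$.

The Cauchy data of $\phi$ are $U=(\phi,\,a\dot\phi-b\cdot D\phi)$. For a general
pair $U=(u,\varpi)$ define
\begin{gather*}
 |U|^2=a^{-1}(\varpi+b\cdot Du)^2+|Du|^2\asymp a^{-1}\varpi^2+|Du|^2,\\
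 H_t(U,U)=\|U\|^2=\int|U|^2+\|u\|_0^2,\qquad
 \Omega(U,U')=\int(u\varpi'-\varpi u').
\end{gather*}
The \emph{energy space} $\cH_t$ consists of the pairs with $\|U\|<\infty$. By
Lemma~\ref{hardy} below, the nondegenerate form $\Omega$ is bounded on $\cH_t$.
Hence
\begin{equation}\label{L}
 \Omega(U,U')=H_t(L^{-1}U,U')
\end{equation}
defines a skew-adjoint operator $L=L_t$ with $\|L^{-1}\|\le C$. The squared
\emph{one-particle norm} is
\begin{equation}\label{N}
 \cN_t(U)=\big\||L|^{-1/2}U\big\|^2
 =\frac1\pi\int_{-\infty}^\infty\|(L-\lambda)^{-1}U\|^2d\lambda .
\end{equation}
When $b=0$ it equals $\|A^{1/4}\phi\|^2+\|A^{-1/4}\dot\phi\|^2$, with norms in
$L^2(a\,dx)$. Here $A$ is the operator of the form $\|Du\|^2+\|u\|_0^2$. Taking
$U'=(0,\varpi')$ in \eqref{L} gives
\begin{equation}\label{L2}
 \|a^{1/2}u\|\le\|L^{-1}U\|\le C\cN_t(U)^{1/2}.
\end{equation}
For $\eps=0$, we denote by $\cK_t$ the completion of $\cH_t$ in the norm
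$\cN_t^{1/2}$. When both $\eps=0$ and $\eps>0$ occur, the latter objects carry a
superscript $\eps$.

\subsection{Results}

\begin{theorem}\label{T1}
Assume $(\mathrm C_\gamma)$ with $0<\gamma<\sigma_0/2$, and $k\ge1$ on
$I\times S$. There is a constant $C$ such that every finite-energy solution
satisfies
\[
 \cN_t(U(t))\le C\,\cN_s(U(s))\qquad\text{for all }s,t\in I .
\]
In particular, a finite-energy solution is determined by its Cauchy data.
\end{theorem}

\begin{theorem}\label{T2}
Assume $(\mathrm C_{\log})$.
\begin{itemize}
\item[\rm(i)] All Cauchy data in $C_0^\infty(\Sigma)$ have a finite-energy
solution on the whole of $I$.
\item[\rm(ii)] $M$ is wave-regular if and only if $k\ge1$ at every point of
$I\times S$. Otherwise the finite-energy solutions with zero initial data form
an infinite-dimensional space.
\item[\rm(iii)] If $k\ge1$ everywhere, the evolution extends uniquely to bounded
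isomorphisms $\cK_s\to\cK_t$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T3}
There is a wave-regular spacetime satisfying $(\mathrm C_{\log})$, and solving
the vacuum Einstein equations on the collar, for which some data in the energy
space have no finite-energy solution on any time interval to their future.
\end{theorem}

Thus $\cK_t$ cannot be replaced by $\cH_t$ in Theorems~\ref{T1}
and~\ref{T2}(iii). We shall also see that Theorem~\ref{T1} is false for
$\gamma=1$.

\section{Fields near the singularity}\label{sec:near}

In this section the time is fixed. The first estimate is of Hardy type.

\begin{lemma}\label{hardy}
If $\sigma,\delta\ge0$ and $2\sigma+2\delta<\kappa$, then
$\|r^{-\delta}a^{1/2}v\|\le C(\|r^\sigma Dv\|+\|v\|_0)$.
\end{lemma}

\begin{proof}
For fixed $y$ and $r\le1/2$, the Schwarz inequality gives
\[
 v(r)^2\le4\int_{1/2}^1v^2ds
 +2\ell\max(1,r^{1-k-2\sigma})\int_r^1s^{k+2\sigma}(\pa_sv)^2ds .
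\]
By \eqref{kappa}, the function $r^{m_0-2\delta}\ell\max(1,r^{1-k-2\sigma})$ is
integrable on $(0,1)$, uniformly in $(t,y)$. Multiply by $r^{m_0-2\delta}$ and
integrate.
\end{proof}

The second says that a solution of an elliptic equation cannot concentrate its
energy at $r=0$. It holds also in the borderline case $k=1$, where the usual
Hardy inequality with weight $r^{k-2}$ fails.

\begin{lemma}\label{gain}
Let $\eps>0$, $0<\sigma<\sigma_0$ and $0\le2\delta<\kappa-2\sigma$. Suppose that
$u\in H^1(\Sigma_\eps)$ satisfies
$\int c(Du,Dv)=\int(\Phi\cdot Dv+fv)$ for all $v\in H^1(\Sigma_\eps)$. Then
\[
 \|r^{-\sigma}Du\|\le
 C\big(\|r^{-\sigma}\Phi\|+\|r^\delta a^{-1/2}f\|+\|u\|_0\big).
\]
\end{lemma}

\begin{proof}
Take $v=u$ outside the collar, and on the collar take
\[
 v=r^{-2\sigma}u-2\sigma\int_r^1s^{-2\sigma-1}u(s,y)\,ds .
\]
The covector $\zeta=Dv-r^{-2\sigma}Du$ has no radial component, and
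$X_A^i\zeta_i=-2\sigma\int_r^1s^{-2\sigma-1}X_Au\,ds$. We use the classical
inequality~\cite{HLP}
\[
 \int_0^1r^m\Big(\int_r^1h\,ds\Big)^2dr
 \le\frac4{(m+1)^2}\int_0^1r^{m+2}h^2dr\qquad(m>-1),
\]
with $m=m_A+2\sigma$ and $h$ extended by zero to $r<\eps$. Together with (B) it
gives
\[
 \|r^\sigma\zeta\|\le\rho\,\|r^{-\sigma}Du\|,\qquad
 \rho=\frac{4\sigma\Theta}{\kappa+2\sigma}<1 .
\]
Hence $\int c(Du,Dv)\ge(1-\rho)\|r^{-\sigma}Du\|^2$ and
$\|r^\sigma Dv\|\le2\|r^{-\sigma}Du\|$. Also $\|v\|_0\le C\|u\|_0$. Now estimate
$\int\Phi\cdot Dv$ by the Schwarz inequality and $\int fv$ by
Lemma~\ref{hardy}.
\end{proof}

The third extends a field from $\Sigma_\eps$ to $\Sigma$. Let $\chi$ be smooth,
equal to $1$ on $[0,5/4]$ and to $0$ on $[2,\infty)$. Define
\[
 \Pi_\eps v=\big(1-\chi(r/\eps)\big)v+\chi(r/\eps)\,\bar v,\qquad
 \bar v(y)=\frac1\eps\int_\eps^{2\eps}v\,dr .
\]
This operator commutes with $\pa_t$ and changes nothing for $r\ge2\eps$.

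\begin{lemma}\label{ext}
We have
\[
 \int_{0<r<2\eps}a(\Pi_\eps v)^2\le C\int_{\eps<r<2\eps}av^2,\qquad
 \int_{0<r<2\eps}|D\Pi_\eps v|^2\le C\int_{\eps<r<2\eps}|Dv|^2 .
\]
\end{lemma}

\begin{proof}
Since $m_A>-1$, we have $\int_0^{2\eps}r^{m_A}dr\le C\eps^{m_A+1}$. This handles
$\bar v$ and $X_A\bar v=\overline{X_Av}$. The radial derivative vanishes for
$r<\eps$. For $\eps<r<2\eps$ it is controlled by
$\int_\eps^{2\eps}(v-\bar v)^2dr\le\eps^2\int_\eps^{2\eps}(\pa_rv)^2dr$.
\end{proof}

\section{Uniqueness of the time evolution}\label{sec:unique}

We prove Theorem~\ref{T1}. For $\eps>0$ the space $\cH^\eps_t$ is independent of
$t$, although its norm is not. We shall apply Proposition~\ref{adiabatic} of the
Appendix on this space, with constants independent of $\eps$.

\subsection{The order of the time derivative}

Choose $\sigma$ with $2\gamma<\sigma<\sigma_0$. Let $U=(u,\varpi)\in\cH^\eps$
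and $V=(v,\varpi_v)=L^{-1}U$. Equation \eqref{L} says that
$\varpi_v+b\cdot Dv=au$ and that
\[
 \int c(Dv,Du')=-\int\big(u\,b\cdot Du'+(\varpi+1_{r\ge1/2}\,v)\,u'\big)
 \qquad\text{for all }u'\in H^1(\Sigma_\eps).
\]
Thus $|V|^2=au^2+|Dv|^2$. Lemmas~\ref{hardy} and~\ref{gain} give
$\big\|r^{-\sigma}|V|\big\|\le C\|LV\|$. Complex interpolation with
$\big\||V|\big\|\le\|V\|$ yields
\[
 \big\|r^{-\gamma}|V|\big\|\le C\big\||L|^\theta V\big\|,\qquad
 \theta=\gamma/\sigma<\tfrac12 .
\]
Condition $(\mathrm C_\gamma)$ implies
$|\pa_t^jH(V,V')|\le C\int r^{-j\gamma}|V||V'|$ for $j=1,2$. Therefore
\begin{equation}\label{order}
 |\dot H(V,V')|\le C\big\||L|^\theta V\big\|\,\|V'\|,\qquad
 |\ddot H(V,V')|\le C\big\||L|^\theta V\big\|\,\big\||L|^\theta V'\big\| .
\end{equation}

\subsection{Excising the singularity}

Let $\phi$ be a finite-energy solution with data $U(t)=(\phi,\varpi)$. For test
functions $v(x)$ of compact support, \eqref{wave} reads
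\begin{equation}\label{flux}
 \frac d{dt}\int_\Sigma\varpi v
 =-\int_\Sigma\big(\dot\phi\;b\cdot Dv+c(D\phi,Dv)\big).
\end{equation}
We claim that \eqref{flux}, integrated in time, also holds if $v$ is smooth on
$\overline\Sigma$ and independent of $r$ near $S$. Let $\zeta_\delta$ be $0$ for
$r\le\delta^2$, be $1$ for $r\ge\delta$, and be linear in $\log r$ in between.
Since $k\ge1$,
\begin{equation}\label{cap}
 \int_0^1r^k(\zeta_\delta')^2dr\le\frac1{|\log\delta|}\longrightarrow0 .
\end{equation}
With $m_A>-1$, this shows that
$\|D(\zeta_\delta v-v)\|+\|a^{1/2}(\zeta_\delta v-v)\|\to0$ uniformly in $t$,
which proves the claim. This is the only step of the proof that uses $k\ge1$.

Define maps $\iota:\cH_t\to\cH^\eps_t$ and $\jmath:\cH^\eps_t\to\cH_t$ by
\[
 \iota(u,\varpi)=(u|_{\Sigma_\eps},\Pi_\eps^*\varpi),\qquad
 \jmath(u',\varpi')=(\Pi_\eps u',1_{r>\eps}\varpi'),
\]
where $\Pi_\eps^*$ is the transpose with respect to $dx$. They are uniformly
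bounded by Lemma~\ref{ext}, and they change nothing for $r\ge2\eps$. Put
$o_\eps(U)^2=\int_{0<r<2\eps}|U|^2$. Then
\begin{equation}\label{ij}
\begin{gathered}
 \Omega^\eps(\iota U,U')=\Omega(U,\jmath U'),\qquad
 |H^\eps(\iota U,U')-H(U,\jmath U')|\le C\,o_\eps(U)\|U'\|,\\
 \big|\|\iota U\|^2-\|U\|^2\big|\le C\,o_\eps(U)^2 .
\end{gathered}
\end{equation}

Apply \eqref{flux} with $v=\Pi_\eps u'$, first for smooth $u'$ and then by
density. We obtain, for every fixed $U'\in\cH^\eps$,
\[
 \frac d{dt}\Omega^\eps(\iota U,U')=H^\eps(\iota U+Y,U')+\Omega^\eps(B,U') .
\]
Here $\|Y\|\le Co_\eps(U)$, and $B=(0,1_{r\ge1/2}\,\phi)$ compensates for the
term $\|u\|_0^2$ in $H$. By \eqref{L2}, $\|B\|\le C\|(L^\eps)^{-1}\iota U\|$.
Proposition~\ref{adiabatic} and \eqref{order} now give
\begin{equation}\label{Neps}
 \cN^\eps_t(\iota U(t))\le C\cN^\eps_s(\iota U(s))
 +C\int_Io_\eps(U)\,\|U\|\,dt' .
\end{equation}
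The last term tends to zero with $\eps$, by dominated convergence.

It remains to show that $\cN^\eps_t(\iota U)\to\cN_t(U)$ for each $U\in\cH_t$.
The vector $V=(L-\lambda)^{-1}U$ solves
$(H-\lambda\Omega)(V,\cdot)=\Omega(U,\cdot)$. The vector
$V^\eps=(L^\eps-\lambda)^{-1}\iota U$ solves the same problem on $\Sigma_\eps$.
By \eqref{ij},
\[
 |(H^\eps-\lambda\Omega^\eps)(\iota V-V^\eps,U')|\le C\,o_\eps(V)\|U'\| .
\]
Taking $U'=\iota V-V^\eps$ shows that $\|V^\eps\|\to\|V\|$. Since
$\|V^\eps\|\le C\|U\|/(1+|\lambda|)$, we may pass to the limit in \eqref{N}.
Then \eqref{Neps} proves Theorem~\ref{T1}.\qed

\section{Existence of waves and hair of the singularity}\label{sec:exist}

In this section we assume $(\mathrm C_{\log})$ and take $I=[0,T]$. The exponent
$k$ is unrestricted.

\subsection{Waves on the excised space}

Let $F\in C^\infty(I;L^2(\Sigma_\eps))$ be a spacetime vector field that
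vanishes near $t=0$. We say that $u\in C^\infty(I;H^1(\Sigma_\eps))$ solves
$P_\eps(F)$ if it vanishes near $t=0$ and the current $J=G\,du-F$ satisfies
\begin{equation}\label{P}
 \frac d{dt}\int J^0v=\int J\cdot dv\qquad
 \text{for all }v\in C^\infty(I;H^1(\Sigma_\eps)).
\end{equation}
This is the Neumann problem at $r=\eps$. For fixed $\eps>0$ its coefficients are
smooth and nondegenerate. Galerkin's method~\cite{LM}, with the identities
\eqref{energy} below, gives a unique solution. We write
\[
 u_j=\pa_t^ju,\qquad [F]_{K,\tau}=\max_{i\le K}\sup_t\|r^{-\tau}\pa_t^iF\| .
\]
Gronwall's inequality alone bounds the energy by $\eps^{-CT}$. Using many time
derivatives makes the exponent as small as we please.

\begin{proposition}\label{almost}
Let $0<\sigma<\tau<\sigma_0$, $j_0\ge0$ and $\vartheta>0$. There are $K$ and $C$
such that the solution of $P_\eps(F)$ satisfies
\[
 \|r^{-\sigma}du_j\|+\|u_j\|_0\le C\eps^{-\vartheta}[F]_{K+1,\tau}
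 \qquad(j\le j_0,\ t\in I).
\]
\end{proposition}

\begin{proof}
The integer $K>j_0$ will be chosen at the end. Normalize $[F]_{K+1,\tau}\le1$,
and put
\[
 \cE_j=1+\sum_{i\le j}\big(\|du_i\|^2+\|u_i\|_0^2\big),\qquad \cE_{-1}=1 .
\]
The current $J_j=\pa_t^jJ$ also satisfies \eqref{P}. It has the form
\[
 J_j=G\,du_j-F_j,\qquad
 F_j=\pa_t^jF-\sum_{i=1}^j\binom ji(\pa_t^iG)\,du_{j-i}.
\]

\emph{Step 1.} For $j\le K$ and every $\sigma<\tau$, we claim that
\begin{equation}\label{gain2}
 \|r^{-\sigma}du_j\|^2\le C\cE_{j+1}.
\end{equation}
Lemma~\ref{hardy} bounds $\|r^{-\sigma}a^{1/2}u_{j+1}\|^2$ by $C\cE_{j+1}$. This
controls the time component of $du_j$. For the spatial components, take $v$
independent of $t$ in \eqref{P} and apply Lemma~\ref{gain} to $u_j$, with
\[
 \Phi^i=F_j^i-b^iu_{j+1},\qquad f=J_{j+1}^0 .
\]
For small $\delta>0$ we have $\|r^\delta a^{-1/2}f\|^2\le C\cE_{j+1}$, because
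$r^\delta\ell^{j+1}$ is bounded. Moreover
$\|r^{-\sigma}F_j\|\le1+C\sum_{i<j}\|r^{-\sigma'}du_i\|$ for
$\sigma<\sigma'<\tau$. So \eqref{gain2} follows by induction on $j$.

\emph{Step 2.} Taking $v=u_{j+1}$ in \eqref{P} for $J_j$ gives
\begin{equation}\label{energy}
 \frac d{dt}\Big(\tfrac12\|du_j\|^2-\int F_j^i\pa_iu_j\Big)
 =\int\Big(\tfrac12\dot G(du_j,du_j)-\dot F_j\cdot du_j\Big).
\end{equation}
The only term of $\dot F_j$ that contains $du_j$ is $-j\dot G\,du_j$. The others
are $\pa_t^{j+1}F$ and terms bounded by $C\ell^{j+1}|du_i|$ with $i<j$, to which
\eqref{gain2} applies. Hence the right side of \eqref{energy} is at most
\[
 C_*(j+1)\int\ell\,|du_j|^2+C_j\cE_j ,
\]
where $C_*$ is \emph{independent of $j$}.

For any $\eta>0$ we have $\ell^j\le\eta r^{-\sigma}+C_{\eta,j}$. By
\eqref{gain2}, it follows that $\|F_j\|^2$ is at most an arbitrarily small
multiple of $\cE_j$ plus $C\cE_{j-1}$. Define $N_{-1}=1$ and
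\[
 N_j=\tfrac12\big(\|du_j\|^2+\|u_j\|_0^2\big)-\int F_j^i\pa_iu_j+A_jN_{j-1}.
\]
If the constants $A_j$ are chosen successively large, then
$\frac14\cE_j\le N_j\le C_j\cE_j$. By \eqref{gain2} we also have
$\dot N_{j-1}\le C_j\cE_j$. Thus
\[
 \dot N_j\le C_*(j+1)\int\ell\,|du_j|^2+C_jN_j .
\]

\emph{Step 3.} For every $\Lambda\ge0$ we have
$\ell\le\Lambda+Ce^{-\sigma\Lambda}r^{-2\sigma}$. We also have
$\ell\le\ell_\eps:=1+|\log\eps|$. Using \eqref{gain2} once more, we find for
arbitrary $\Lambda_j(t)\ge0$
\begin{align*}
 \dot N_j&\le4C_*(j+1)\Lambda_jN_j
   +C_j\big(e^{-\sigma\Lambda_j}N_{j+1}+N_j\big)\qquad(j<K),\\
 \dot N_K&\le4C_*(K+1)\ell_\eps N_K+C_KN_K .
\end{align*}
For a small $\eta>0$, choose
\[
 \beta=\frac{12C_*}\sigma,\qquad h_j=\eta\,\ell_\eps e^{\beta t}(j+1)^2,\qquad
 \Lambda_j=\frac{h_{j+1}-h_j}\sigma .
\]
Then $4C_*(j+1)\Lambda_j\le\dot h_j$. If $3\eta(K+1)\ge\sigma$, then also
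$4C_*(K+1)\ell_\eps\le\dot h_K$. Consequently the sum
$\sum_{j\le K}e^{-h_j}N_j$ has derivative at most $C$ times itself. It is
bounded at $t=0$, and hence on $I$. Therefore
\[
 \cE_j\le Ce^{h_j}\le C\eps^{-\eta e^{\beta T}(j+1)^2}.
\]
Since $\beta$ depends on neither $\eta$ nor $K$, we may first take $\eta$ small
and then $K$ large. Equation \eqref{gain2} finishes the proof.
\end{proof}

\subsection{Removing the excision}

Let $F$ be smooth on $M$ and vanish near $t=0$. Suppose that, for some
$0<\tau<\sigma_0$, all the norms $[F]_{K,\tau}$ taken over $\Sigma$ are finite.
Let $u^\eps$ solve $P_\eps(F)$, and put $\tilde u^\eps=\Pi_\eps u^\eps$.
Proposition~\ref{almost} and Lemma~\ref{ext} give, for every $j$,
\begin{equation}\label{shell}
 \|du_j^\eps\|_{L^2(\eps<r<2\eps)}+\|d\tilde u^\eps_j\|_{L^2(0<r<2\eps)}
 \le C_j\eps^{3\tau/4}.
\end{equation}
On $\Sigma_{\eps/2}$, the difference $u^{\eps/2}-\tilde u^\eps$ solves
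$P_{\eps/2}(F')$ with
\[
 F'=1_{r>\eps}\,(G\,du^\eps-F)-(G\,d\tilde u^\eps-F).
\]
This source vanishes for $r\ge2\eps$. By \eqref{shell}, it satisfies
$[F']_{K,\tau/4}\le C_K\eps^{\tau/3}$ for all $K$. Apply
Proposition~\ref{almost} again, with $\tau/4$ in place of $\tau$, and use
\eqref{shell} near $S$. We obtain, with norms taken over $\Sigma$,
\[
 \|d(\tilde u_j^{\eps/2}-\tilde u_j^\eps)\|
 +\|\tilde u_j^{\eps/2}-\tilde u_j^\eps\|_0\le C_j\eps^{\tau/4}.
\]
Along $\eps=2^{-n}$, the functions $\tilde u^\eps$ therefore converge uniformly
in $t$ to a limit $u$. It depends linearly on $F$, and $u$ and all its time
derivatives have bounded energy. It satisfies \eqref{P} on $\Sigma$ for every
smooth $v(x)$ that is independent of $r$ near $S$. In particular
\[
 \pa_\mu(G^{\mu\nu}\pa_\nu u)=\pa_\mu F^\mu\qquad\text{on }M .
\]

\emph{Proof of Theorem~\ref{T2}(i).} Data in $C_0^\infty(\Sigma)$ at $t=0$ have
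a smooth, compactly supported solution for a short time. Multiplying it by a
cutoff in $t$ gives a smooth function $\phi_0$ with the same data, such that
$f=-\pa_\mu(G^{\mu\nu}\pa_\nu\phi_0)$ has compact support and vanishes near
$t=0$. Take $F=\big(\int_0^tf\,dt'\big)\pa_t$. Then $\phi_0+u$ is the required
solution. For data at another time, use the same construction in both time
directions.

\emph{Proof of Theorem~\ref{T2}(iii).} Smooth data of compact support are dense
in $\cH_s$ when $k\ge1$. Indeed, $\Pi_\eps u\to u$ by Lemma~\ref{ext}. We may
then cut off using \eqref{cap}, and mollify. By part (i) and Theorem~\ref{T1},
the evolution of such data extends to a bounded map
$\mathcal U(t,s):\cK_s\to\cK_t$. Theorem~\ref{T1} also shows that every
finite-energy solution satisfies $U(t)=\mathcal U(t,s)U(s)$. Hence
$\mathcal U(s,t)\,\mathcal U(t,s)$ is the identity on a dense set, and so on
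$\cK_s$.

\subsection{Hair of wave-singular singularities}

If $k\ge1$ everywhere, part (i) and Theorem~\ref{T1} show that $M$ is
wave-regular. Suppose instead that $k<1$ somewhere. Then $k\le1-3\tau$ on a
nonempty open set $\mathcal O\subset(0,T)\times S$, for some
$0<\tau<\sigma_0$. Take $\psi\in C_0^\infty(\mathcal O)$, and a smooth
$\chi_0(r)$ equal to $1$ near $r=0$ and to $0$ near $r=1$. Put
\[
 F=\psi\,\chi_0\,\pa_r-\Big(\int_0^t\psi\,dt'\Big)\chi_0'\,\pa_t .
\]
All the norms $[F]_{K,\tau}$ are finite, since $r^{-k-2\tau}$ is uniformly
integrable over $\mathcal O$. Also $\pa_\mu F^\mu=0$. So the corresponding $u$
is a finite-energy solution of \eqref{wave} with zero data.

If $u=0$, then \eqref{P} reduces to $\int_S\psi v\,dy=0$ for all $v$, whence
$\psi=0$. Thus $\psi\mapsto u$ is injective, which completes the proof of
Theorem~\ref{T2}(ii).\qed

The function $\psi$ is the flux through the singularity. It can be prescribed
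freely wherever $k<1$, however small or short-lived that region is.

\section{Wave probe in dynamical spacetimes}\label{sec:examples}

In each example we give the metric on the collar. It may be continued inside
$\Sigma$ in any smooth way compatible with (A).

\subsection{Emerging singularities}

Consider \eqref{sph} with $n\ge2$, $R=r^p$ and $V^2R^n=r^k$. Now let $p>0$ and
$k$ be arbitrary smooth functions of time and of the angles. Then
\[
 m_0=2np-k,\qquad m_A=(n-2)p\quad(A\ge1),
\]
and \eqref{kappa} is exactly the condition $np>k-1$ of~\cite{IH}. Conditions
(A), (B) and $(\mathrm C_{\log})$ hold. The spacetime is therefore wave-regular
if and only if $k\ge1$ at all times and angles.

For instance, take $n=2$, $p=1$ and $k=k(t)<3$, with $k=2$ at early times. The
collar is initially Minkowskian, and a curvature singularity appears at its
centre when $k$ leaves the value $2$. Waves remain unique if $k$ falls as far as
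the negative-mass Schwarzschild value $1$. They cease to be unique if it falls
below.

\subsection{Kasner-like singularities}

Let $S$ be a torus and $x^0=t$. Consider
\begin{equation}\label{kasner}
 ds^2=dr^2+(\eta_{AB}+h_{AB})\,\theta^A\theta^B,\qquad
 \theta^A=\alpha_A(x)\,r^{p_A(x)}dx^A\quad\text{(no sum)}.
\end{equation}
Here $\eta$ is the Minkowski matrix, and $\alpha_A>0$ and $p_A$ are smooth. We
assume that $h$ and each of its time derivatives are $O(r^\nu)$ for some
$\nu>0$. This is the Kasner-like form with sideways evolution;
compare~\cite{Klinger} and, for spacelike singularities,~\cite{FL}. On a small
collar we have
\[
 k=\sum_Ap_A,\qquad m_A=k-2p_A ,
\]
and (A) and $(\mathrm C_{\log})$ hold.

The Kasner relations for vacuum, or for a massless scalar source, are
$\sum p_A=1$ and $\sum p_A^2\le1$. They give $k=1$. They also give
$\kappa=2(1-\max p_A)>0$, unless the exponents are somewhere a permutation of
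the flat values $(1,0,\dots,0)$. Hence \emph{every singularity \eqref{kasner}
with non-flat Kasner exponents is wave-regular}. This includes attractive
singularities, which trap waves, as well as repulsive ones.

Theorem~\ref{T1} also allows the Kasner axes to rotate. Take
\[
 ds^2=dr^2-r^{2p_0}dt^2+\sum_{A\ge1}r^{2p_A}(\omega^A)^2,\qquad\sum_{A\ge0}p_A=1,
\]
with any smooth time-dependent coframe $\omega^A$ on $S$. The deformation tensor
now diverges in general like a power of $r$. We have $\Theta=1$, and
$(\mathrm C_\gamma)$ holds for every $\gamma>\max_{A,B\ge1}|p_A-p_B|$. So
finite-energy waves are unique whenever
\[
 \max_{A,B\ge1}|p_A-p_B|<\tfrac12\Big(1-\max_{A\ge0}p_A\Big),
\]
the maxima being taken also over $I\times S$.

\subsection{A vacuum spacetime with no energy estimate}

We prove Theorem~\ref{T3}. The Einstein--Rosen metric~\cite{ER}
\[
 ds^2=e^{2(\Xi-\Psi)}(-dt^2+dr^2)+e^{2\Psi}dz^2+r^2e^{-2\Psi}d\varphi^2
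\]
is a vacuum solution when $\Psi_{tt}=\Psi_{rr}+\Psi_r/r$,
$\Xi_r=r(\Psi_t^2+\Psi_r^2)$ and $\Xi_t=2r\Psi_t\Psi_r$. These equations are
solved by
\[
 \Psi=t\log r,\qquad\Xi=t^2\log r+\Gamma(r),\qquad
 \Gamma=\int_0^rs\log^2s\,ds .
\]
Take $z$ and $\varphi$ periodic, and $I=[-2,-2+T]$ with $T\le1/4$ small. Then
$k=m_0=1$, $m_\varphi=2t^2-1$ and $m_z=2(t-1)^2-1$. By Theorem~\ref{T2}, the
spacetime is wave-regular.

For $\phi=u(t,r)\cos n\varphi$, the wave equation is
\[
 u_{tt}=\Delta u-Wu,\qquad W=n^2r^{2\alpha}e^{2\Gamma},\qquad
 \alpha=t^2-1\in[2,3],
\]
where $\Delta$ is the radial Laplacian of the plane. In this subsection,
integrals and norms refer to $r\,dr$. At $t=-2$, take $u_t=0$ and
$u=\chi_1(n^{1/4}r)$ with $0\ne\chi_1\in C_0^\infty(1,2)$. For large $n$, the
solution stays in $r<1/2$. It is an $H^2$ solution of a planar wave equation
with a bounded potential, which justifies the integrations by parts below. Put
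\[
 E=\tfrac12\int(u_t^2+u_r^2+Wu^2),\qquad
 \tilde E=\tfrac12\int(u_{tt}^2+u_{tr}^2+Wu_t^2).
\]
Initially $E\asymp1$ and $\tilde E\asymp n^{1/2}$. Since
$W_t=4t\,W\log r\ge0$, the energy $E$ is nondecreasing. We show that
\begin{equation}\label{growth}
 E(t)\ge c_0\,n^{c_0(t+2)}
\end{equation}
for some $c_0>0$ and all large $n$.

\emph{Localization.} We have $\|u\|\le\|ru_r\|$ and
$\Delta W\le CW/r^2\le Cn(W+1)$. Multiplying the equation by $Wu$ gives
\[
 \int W(u_r^2+Wu^2)=-\int u_{tt}Wu+\tfrac12\int(\Delta W)u^2,
\]
and hence
\begin{equation}\label{loc}
 \int W(u_r^2+Wu^2)\le C(\tilde E+nE).
\end{equation}
Furthermore $W_t\le C(W\log n+1)$, and
\[
 \dot E=\tfrac12\int W_tu^2,\qquad
 \dot{\tilde E}=\tfrac12\int W_tu_t^2-\int W_tuu_{tt}.
\]
By \eqref{loc}, the quantity $\tilde E+nE$ grows at a rate at most $C\log n$.
For small $T$, it is therefore at most $Cn^{3/2}$. For $r>r_n:=n^{-1/24}$ we
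have $W\ge n^{7/4}$, so \eqref{loc} gives
\begin{equation}\label{tail}
 \int_{r>r_n}(u_r^2+Wu^2)\le Cn^{-1/4}\le Cn^{-1/4}E .
\end{equation}

\emph{Growth.} Let $Q=\int u_t(ru_r+u/2)$. By \eqref{tail},
$|Q|\le Cn^{-1/24}E$. The equation gives the virial identity
\[
 \dot Q=-E+\int\big(W+\tfrac12rW_r\big)u^2\le-E+C\int Wu^2 .
\]
Using \eqref{tail} again, we obtain for some $c_1>0$ and large $n$
\[
 \dot E=2|t|\int|\log r|\,Wu^2\ge c_1\log n\,\big(\tfrac12E+\dot Q\big).
\]
The quantity $E-c_1Q\log n$ lies between $E/2$ and $2E$. It therefore grows at a
rate at least $\frac14c_1\log n$, which proves \eqref{growth}.

Finally, add up these data for $n=2^j$, $j$ large, with coefficients $1/j$. The
modes are orthogonal, so the sum lies in the energy space. Suppose that it had a
finite-energy solution on $[-2,t]$ with $t>-2$. By Theorem~\ref{T1} and
\eqref{L2}, that solution would be the limit in $L^2(a\,dx)$ of the partial
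sums. By \eqref{growth} and orthogonality, its energy at time $t$ would be at
least a positive multiple of $\sum_jj^{-2}2^{c_0j(t+2)}=\infty$. This
contradiction proves Theorem~\ref{T3}.\qed

\subsection{A self-similar singularity that radiates}

Some restriction on the time dependence is necessary. Inside the future light
cone of the origin of four-dimensional Minkowski space, write $t=\tau\cosh\xi$
and $r=\tau\sinh\xi$. Let $w(\xi)>0$ be smooth, equal to a large constant $w_0$
for $\xi\le1$ and to $1$ for $\xi\ge2$. Put $w=1$ outside the cone. Consider $w$
times the Minkowski metric, on a short time interval around $t=0$. It satisfies
(A) and (B) with $k=m_0=2$ and $m_A=0$ for $A\ge1$. By homogeneity, it satisfies
$(\mathrm C_\gamma)$ with $\gamma=1$.

The function $\phi=\tau^{-\alpha}f(\xi)$ solves \eqref{wave} inside the cone if
\[
 -\frac{(w\sinh^2\!\xi\;f')'}{w\sinh^2\!\xi}=\alpha(2-\alpha)f .
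\]
The operator on the left, acting on functions regular at $\xi=0$, has essential
spectrum $[1,\infty)$. A fixed trial function equal to $1$ for $\xi\le2$ and to
$0$ for $\xi\ge3$ has Rayleigh quotient $O(1/w_0)$. For large $w_0$ there is
therefore an eigenfunction with $0<\alpha<1/2$.

For $\xi\ge2$ this eigenfunction is a multiple of $e^{-(1-\alpha)\xi}/\sinh\xi$.
So near the cone $\phi$ is a multiple of $(t-r)^{1-\alpha}/r$, and its extension
by zero is again a solution. Its energy is finite and, by scaling, proportional
to $t^{1-2\alpha}$ for $t>0$. Thus a wave of finite energy is emitted from zero
data, although $k=2$.

\section{Summary and Discussion}\label{sec:summary}

The criterion of Ishibashi and Hosoya does not depend on staticity or on
symmetry. For singularities with smoothly varying exponents, $k\ge1$ is
necessary and sufficient for wave-regularity, point by point on the singularity.
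The Kasner relations place vacuum singularities exactly on the regular side of
this threshold.

The energy plays a different role than in the static theory. Finite energy still
selects the solution, but the energy space need not be preserved, even in
vacuum. The evolution is instead well posed on the one-particle spaces, which
are also the spaces from which Fock representations are built.

Several questions remain. In the power-law range of Theorem~\ref{T1} we have
proved uniqueness and stability, but not existence of finite-energy solutions.
The bound $\gamma<\sigma_0/2$ is not claimed to be optimal. The borderline
$\kappa=0$, which contains the thin cosmic string studied in~\cite{VW,SV}, lies
outside our hypotheses, as do oscillatory singularities. We have considered only
the minimally coupled massless scalar field.

\appendix
\section*{Appendix: An adiabatic invariant}

Let $H=H_t$ be a $C^2$ family of equivalent scalar products on a fixed real
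Hilbert space, and let $\Omega$ be a fixed bounded, nondegenerate, antisymmetric
form. Define $L$ and $\cN$ by \eqref{L} and \eqref{N}. Norms refer to $H_t$.

\begin{proposition}\label{adiabatic}
Suppose that $\|L^{-1}\|\le C_0$, and that \eqref{order} holds with constant
$C_0$ and $0\le\theta<1/2$. Let $U,Y,B$ be bounded measurable functions of
$t\in I$, with $\|B\|\le C_0\|L^{-1}U\|$. Suppose that for each fixed $U'$ the
function $\Omega(U,U')$ is absolutely continuous, and that
\[
 \frac d{dt}\Omega(U,U')=H(U+Y,U')+\Omega(B,U').
\]
Then, for all $s,t\in I$,
\[
 \cN_t(U(t))\le C\cN_s(U(s))+C\int_I\|Y\|\|U\|\,dt',
\]
where $C$ depends only on $C_0$, $\theta$ and the length of $I$.
\end{proposition}

\begin{proof}
For real $\lambda$, put $\langle\lambda\rangle=1+|\lambda|$,
$R_\lambda=(L-\lambda)^{-1}$ and $T_\lambda=LR_\lambda$. Then
\[
 \|R_\lambda\|\le C/\langle\lambda\rangle,\qquad\|T_\lambda\|\le1,\qquad
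 T_\lambda^*=T_{-\lambda}.
\]
Define $K$ by $\dot H(V,V')=H(KV,V')$. Let $V_\lambda=R_\lambda U$ and
$Z_\lambda=R_\lambda^2U=\pa_\lambda V_\lambda$. These solve the coercive
problems
\[
 (H-\lambda\Omega)(V_\lambda,\cdot)=\Omega(U,\cdot),\qquad
 (H-\lambda\Omega)(Z_\lambda,\cdot)=\Omega(V_\lambda,\cdot).
\]
Hence they are Lipschitz in $t$, and differentiation gives
\begin{align*}
 \dot V_\lambda&=LV_\lambda+T_\lambda(Y-KV_\lambda)+R_\lambda B,\\
 \dot Z_\lambda&=LZ_\lambda+R_\lambda T_\lambda(Y-KV_\lambda)
   -T_\lambda KZ_\lambda+R_\lambda^2B .
\end{align*}

\emph{The corrected norm.} Define
\[
 q_\lambda=\|V_\lambda\|^2,\qquad z_\lambda=\dot H(Z_\lambda,V_{-\lambda}),\qquad
 \nu_\lambda=\big\||L|^\theta V_{\pm\lambda}\big\|,\qquad
 \cM=\int\frac{\nu_\lambda^2}{\langle\lambda\rangle}\,d\lambda .
\]
The value of $\nu_\lambda$ does not depend on the sign. By \eqref{order},
\begin{equation}\label{K}
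 \|KV_{\pm\lambda}\|\le C\nu_\lambda,\qquad
 \|KZ_\lambda\|\le C\nu_\lambda/\langle\lambda\rangle,\qquad
 |z_\lambda|\le C\nu_\lambda^2/\langle\lambda\rangle .
\end{equation}
For $\omega\ge1/C_0$ we have
\[
 \int\frac{\omega^{2\theta}\,d\lambda}{\langle\lambda\rangle(\omega^2+\lambda^2)}
 \le C\omega^{2\theta-2}\log(2+\omega).
\]
Because $\theta<1/2$, the right side is $o(1/\omega)$ as $\omega\to\infty$. The
spectral theorem gives $\cM\le\eta\cN+C_\eta q_0$ for every $\eta>0$. Also
$q_0\le C\cN$. For a large constant $A$, it follows that
\[
 \cQ:=\int(q_\lambda+z_\lambda)\,d\lambda+Aq_0\asymp\cN .
\]

\emph{The cancellation.} First omit the terms containing $Y$ or $B$. We use
$H(V_\lambda,LV_\lambda)=0$ and $2T_{-\lambda}V_\lambda=V_\lambda+V_{-\lambda}$
to find
\[
 \dot q_\lambda=-\dot H(V_\lambda,V_{-\lambda}).
\]
Next we use $LZ_\lambda=V_\lambda+\lambda Z_\lambda$ and
$LV_{-\lambda}=U-\lambda V_{-\lambda}$ to find
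\[
 \dot z_\lambda=\dot H(V_\lambda,V_{-\lambda})+\dot H(Z_\lambda,U)+e_\lambda,
\]
where
\[
 e_\lambda=\ddot H(Z_\lambda,V_{-\lambda})
 -\dot H\big(R_\lambda T_\lambda KV_\lambda+T_\lambda KZ_\lambda,V_{-\lambda}\big)
 -\dot H\big(Z_\lambda,T_{-\lambda}KV_{-\lambda}\big).
\]
The terms $\dot H(V_\lambda,V_{-\lambda})$ cancel in
$\dot q_\lambda+\dot z_\lambda$. By \eqref{order} and \eqref{K},
$|e_\lambda|\le C\nu_\lambda^2/\langle\lambda\rangle$, so
$\int|e_\lambda|\,d\lambda\le C\cN$. Also $|\dot q_0|\le C\nu_0^2\le C\cN$. The
remaining term is a derivative in $\lambda$:
\[
 \int_{-\Lambda}^\Lambda\dot H(Z_\lambda,U)\,d\lambda
 =\dot H(V_\Lambda-V_{-\Lambda},U)=O(\Lambda^{\theta-1})\|U\|^2 .
\]
Here we used $\nu_\lambda\le C\langle\lambda\rangle^{\theta-1}\|U\|$.

\emph{The sources.} The contribution of $Y$ to $\dot q_\lambda$ is
$H(V_\lambda+V_{-\lambda},Y)$. Its integral over $(-\Lambda,\Lambda)$ is at most
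$2\pi\|U\|\|Y\|$ in absolute value, since
\[
 \Big\|\int_{-\Lambda}^\Lambda2L(L^2-\lambda^2)^{-1}d\lambda\Big\|\le2\pi .
\]
Its contribution to $\dot z_\lambda$ is bounded by
$C\|Y\|\nu_\lambda/\langle\lambda\rangle
\le C\langle\lambda\rangle^{\theta-2}\|Y\|\|U\|$, which is integrable in
$\lambda$. Its contribution to $\dot q_0$ is bounded by $C\|Y\|\|U\|$.

The terms containing $B$ are obtained by replacing one factor $U$ in
$q_\lambda$, $z_\lambda$ or $q_0$ by $B$. By the Schwarz inequality and the
bound on $\cM$, they contribute at most
$C\cN(B)^{1/2}\cN(U)^{1/2}\le C\cN(U)$.

Now integrate over $|\lambda|<\Lambda$ and between the times $s$ and $t$, and
let $\Lambda\to\infty$. We obtain
\[
 |\cQ(t)-\cQ(s)|\le C\Big|\int_s^t\big(\cQ+\|Y\|\|U\|\big)\,dt'\Big| .
\]
Gronwall's inequality and $\cQ\asymp\cN$ complete the proof.
\end{proof}

\end{document}
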